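# Universality of the infinite rate symbiotic branching model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the symbiotic branching model two populations on the line branch only where they meet, driven by noises with a constant correlation. Its diffusive scaling limit has been identified through dualities which are lost when the coefficients are changed. We allow the branching rates and the correlation to depend on the local densities, assuming only uniform ellipticity and convergence of the normalized covariance at infinity. We prove that every such system has a diffusive scaling limit, and that this limit is the infinite rate symbiotic branching model. The correlation which survives is the one at *infinite* density, even for bounded initial conditions. The reason is intermittency: on the spatial scale $\gamma$, asymptotically all branching takes place where both densities exceed a power of $\gamma$. If instead the total density has a ceiling, the limit is described by annihilating Brownian motions with drift, whatever the correlation below the ceiling.

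## 1 Introduction

The symbiotic branching model of Etheridge and Fleischmann [EF04] describes two populations on the real line. Both migrate by the heat flow, and each branches critically at a rate proportional to the local density of the other. The pair of densities $Z=(u,v)$ is a nonnegative solution of
$$
\mathrm{cSBM}(\varrho,\gamma):\qquad \partial_tZ=\tfrac12\Delta Z+\sqrt{\gamma uv}\;\Sigma_\varrho^{1/2}\,\dot W,\qquad \Sigma_\varrho=\begin{pmatrix}1&\varrho\\ \varrho&1\end{pmatrix},
$$
where $\dot W$ is a pair of independent space-time white noises. The case $\varrho=0$ is the mutually catalytic model of Dawson and Perkins [DP98], and $\varrho=-1$ contains the stepping stone model.

Rescaling space by $K$ and time by $K^2$ multiplies $\gamma$ by $K$. The behaviour on large scales is therefore described by the limit $\gamma\to\infty$. Tribe [T95] found this limit for the stepping stone model. On the lattice, infinite rate limits were constructed in [KM12, DM12]. Blath, Hammer and Ortgiese [BHO16] constructed the continuous-space limit $\mathrm{cSBM}(\varrho,\infty)$ for $\varrho\in(-1,0)$, using a self-duality which goes back to Mytnik [My98]. It is also the scaling limit of the infinite rate lattice model [HO15]. Hammer, Ortgiese and Völlering [HOV15] extended the moment duality to $\gamma=\infty$. With it they constructed $\mathrm{cSBM}(-1,\infty)$ and showed that its interfaces are annihilating Brownian motions with drift. See [BO20] for a survey.

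These results all use the exact form of the coefficients. They leave open whether $\mathrm{cSBM}(\varrho,\infty)$ describes any population outside the exactly dual family, and if so, which $\varrho$ is selected. We study this question for
$$
\mathrm{E}(A,\gamma):\qquad \partial_tZ=\tfrac12\Delta Z+\sqrt{\gamma uv}\;A(u,v)^{1/2}\,\dot W,
$$
where $A$ is a function with values in the nonnegative definite $2\times2$ matrices. Diffusive rescaling again multiplies $\gamma$, and it leaves $A$ unchanged. For general $A$ the moment equations do not close and the self-duality fails.

The analogous universality problem on the hierarchical group was studied by Dawson, Greven, den Hollander, Sun and Swart [DGHSS08], by means of a renormalization map acting on the coefficients. A renormalization flow also governs the two-dimensional nonlinear stochastic heat equation [DG23]. Both approaches rely on a separation of scales. No such separation is available near a one-dimensional interface, where neighbouring scales interact at order one.

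Since the mean densities stay bounded, one might expect the limiting correlation to be an average of $A$ over densities of order one. We show that this is false. For uniformly elliptic $A$, the values of $A$ on any set $\{u\wedge v\le K\}$ have no effect on the limit.

The mechanism is as follows. As one zooms in on an interface, the product of the heights on its two sides is approximately a martingale. Ellipticity forces this martingale to fluctuate at every scale. It therefore typically tends to zero, while its mean is carried by rare times at which it is very large. Since interfaces do not multiply under zooming, these rare times carry all the branching.

To control the number of interfaces we use the moments with alternating colours. It was observed in [HOV15, Lemma 5.7] that they are given by Brownian motions killed on collision. This part of the moment duality turns out to survive for arbitrary noise. The passage from fluctuations to the decay of a fractional moment follows a familiar idea from the theory of multiplicative cascades [KP76].

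## 2 Main results

We write $S_t$ and $p_t$ for the heat semigroup and its kernel, and set $\psi(x)=1/\cosh x$. Let $\mathcal M$ be the space of pairs $z$ of measures on $\mathbb R$ which integrate $\psi$, with the topology of weak convergence of $\psi z$. We identify densities with measures.

By a *solution* of $\mathrm E(A,\gamma)$ we mean a nonnegative mild solution, on some filtered probability space, with two properties:

- $\sup_{t\le T,\,x}\mathbb E|Z_t(x)|^n<\infty$ for all $n$ and $T$;
- for $t>0$ it is jointly continuous and grows subexponentially in $x$, locally uniformly in $t$.

For bounded continuous $A$, solutions are obtained by the usual approximation [Sh94, EF04]. We do not need uniqueness. Throughout, $Z^\gamma=(u^\gamma,v^\gamma)$ is *any* solution of $\mathrm E(A,\gamma)$. The initial densities $Z_0^\gamma$ are deterministic, measurable and uniformly bounded, and converge in $\mathcal M$ to some $Z_0$. This includes the diffusive rescalings of a single solution with complementary Heaviside or constant initial conditions.

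### 2.1 Universality for elliptic noise

We consider the following assumptions.

**(H1)** $A$ is measurable and $\kappa^{-1}I\le A\le\kappa I$ for some $\kappa>1$.

**(H2)** For some $\varrho\in(-1,1)$, we have $2A(u,v)/\operatorname{tr}A(u,v)\to\Sigma_\varrho$ as $u\wedge v\to\infty$.

**Theorem 2.1.** *Assume (H1) and (H2). As $\gamma\to\infty$, the finite-dimensional distributions of $Z^\gamma$ converge to those of an $\mathcal M$-valued Markov process whose law depends only on $\varrho$ and $Z_0$. In particular, the limit is the same as for $A\equiv\Sigma_\varrho$. At each fixed time it has densities almost surely, and $u_tv_t=0$ almost everywhere, almost surely, for almost every $t$.*

**Remark 2.2.**

a) For $\varrho<0$ the limit is the process $\mathrm{cSBM}(\varrho,\infty)$ of [BHO16, Thm. 1.10]. Indeed, the Meyer–Zheng convergence proved there gives convergence of the finite-dimensional distributions along a subsequence on a set of times of full measure [MZ84, Thm. 5]. Both limits are right-continuous in probability, ours by Corollary 3.2. For $\varrho\ge0$, which is not covered in [BHO16], the proof constructs the limit along the way.

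b) Let $A=\Sigma_{\varrho_0}$ for $u\wedge v\le K$ and $A=\Sigma_\varrho$ for $u\wedge v\ge2K$, with a convex interpolation in between and $|\varrho_0|<1$. However large $K$ is, the limit is $\mathrm{cSBM}(\varrho,\infty)$ and does not depend on $\varrho_0$.

c) Suppose that the types branch independently, at rates $g_1(v)$ and $g_2(u)$. Suppose also that $g_i(x)/x$ is continuous and positive on $[0,\infty]$. After multiplying $v$ by a constant, (H1) and (H2) hold with $\varrho=0$. All these nonlinear mutually catalytic models thus lie in one universality class.

### 2.2 Intermittency

The main step is the following result, which does not require (H2).

**Theorem 2.3.** *Assume (H1). There is $\alpha=\alpha(\kappa)>0$ such that for all $T,L>0$,*
$$
\int_0^T\!\!\int_{-L}^L\gamma\,u^\gamma v^\gamma\,\mathbf 1_{\{u^\gamma\wedge v^\gamma\le\gamma^\alpha\}}\,dx\,dt\longrightarrow0\qquad\text{in probability as }\gamma\to\infty .
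$$

**Remark 2.4.** If both $u_0$ and $v_0$ are nonzero, the full collision measure $\gamma u^\gamma v^\gamma\,dx\,dt$ does not vanish. Otherwise the limit would be the heat flow, which contradicts the separation of types in Corollary 3.4.

### 2.3 Bounded densities and the case $\varrho=-1$

Theorem 2.3 raises the question of what happens when the densities cannot become large. Let $\mathbb T=\{u,v\ge0:\ u+v\le1\}$.

**(H3)** $A$ is continuous on $\mathbb T$, and at each point it is either positive definite or a positive multiple of $\Sigma_{-1}$. The solutions $Z^\gamma$ take values in $\mathbb T$.

The typical example is an $A$ which becomes a multiple of $\Sigma_{-1}$ on the edge $u+v=1$, so that the noise of $u+v$ vanishes at the ceiling.

**Theorem 2.5.** *Assume (H3). As $\gamma\to\infty$, the finite-dimensional distributions of $Z^\gamma$ converge to those of the process $\mathrm{cSBM}(-1,\infty)$ of [HOV15, Thm. 2.8], started from $Z_0$.*

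**Remark 2.6.**

a) In the limit, $u_t+v_t=w_t:=S_t(u_0+v_0)$ is deterministic. If $w_0\neq0$, the interfaces are annihilating Brownian motions with drift $-w_t'/w_t$, by [HOV15, Thms. 2.10, 2.12, 2.14]. This holds even if the system is exactly mutually catalytic below half the ceiling and starts from arbitrarily small densities.

b) We do not treat elliptic $A$ whose normalized limit at infinity depends on the ratio $u/v$. Nor do we treat unbounded systems whose correlation tends to $\pm1$.

Section 3 contains estimates which do not depend on the precise covariance. Theorem 2.3 is proved in Section 4, Theorem 2.1 in Section 5, and Theorem 2.5 in Section 6.

## 3 Estimates for general noise

### 3.1 Admissible pairs

Fix $\varrho_*\in(0,1)$. We consider nonnegative, adapted, jointly continuous fields $Z=(u,v)$ on $[0,\infty)\times\mathbb R$ which solve $\partial_tZ=\frac12\Delta Z+\dot M$ weakly. Here $M=(M^u,M^v)$ is a continuous local martingale measure with covariance $c(t,x)\,dt\,dx$, where $c$ is a predictable matrix field. Both $Z$ and $c$ are assumed to grow subexponentially in $x$, locally uniformly in $t$.

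We call $Z$ *$\Gamma$-admissible* if
$$
\sqrt{c_{11}c_{22}}\ge\Gamma uv\qquad\text{and}\qquad c_{12}\le\varrho_*\sqrt{c_{11}c_{22}}.\tag{3.1}
$$
It is *elliptic* if also $c_{12}\ge-\varrho_*\sqrt{c_{11}c_{22}}$, and *balanced* if $\kappa^{-2}c_{22}\le c_{11}\le\kappa^2c_{22}$. Under (H1), a solution observed from a positive time onwards is $(\gamma/\kappa)$-admissible, elliptic and balanced, with $\varrho_*=1-\kappa^{-2}$.

Define
$$
m^u_t=\langle u_t,\psi\rangle,\qquad \Lambda^u_t=\int_0^t\!\!\int\psi^2c_{11}\,dx\,ds,\qquad h^u_r(t,x)=\frac1r\int\psi\Big(\frac{y-x}r\Big)u_t(y)\,dy,
$$
and likewise for $v$. Put $\Lambda=\Lambda^u+\Lambda^v$. We measure the overlap of the types at scale $r$ in two ways:
$$
P_r=h_r^uh_r^v,\qquad Q_r(t,x)=r^{-2}\,u_t([x-r,x+r])\,v_t([x-r,x+r]).
$$
The heights $h_r$ change by at most a factor $e$ over a distance $r$. From $\psi(a)\psi(b)\le2e^{-(|a|\vee|b|)}$ we get
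$$
P_r\le C\sum_{j\ge0}e^{-2^j/3}Q_{2^jr}.
\tag{3.2}
$$
For $\ell\ge1$ and $|x|\le L$, we will also use the crude bound
$$
Q_\ell(t,x)\le C_Le^{2\ell}m_t^um_t^v .\tag{3.3}
$$

A pair is *normalized* if $Z_0$ is deterministic and $m_0^u=m_0^v=1$. The *zoom* of $Z$ at $(t,x,r)$ is the pair
$$
(s,y)\mapsto\Big(\frac{u_{t+r^2s}(x+ry)}{h^u_r(t,x)},\ \frac{v_{t+r^2s}(x+ry)}{h^v_r(t,x)}\Big)
$$
under the conditional law given $\mathcal F_t$. Rescaling multiplies $c$ by $r$. Moreover, (3.1) is invariant under multiplication of $u$ and $v$ by two different constants. Hence the zoom is normalized and $r\Gamma$-admissible, and it is elliptic if $Z$ is. If $P_r(t,x)=0$, one type vanishes from time $t$ on and the estimates below are trivial.

Finally, let $\sigma_R$ be the first time at which one of $m^u,m^v,\sqrt{\Lambda^u},\sqrt{\Lambda^v}$ is at least $R$. By (3.1) and Cauchy–Schwarz,
$$
\int_0^{\sigma_R}\!\!\int\psi^2uv\,dx\,dt\le R^2/\Gamma.\tag{3.4}
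$$

Fix $q\in(1,2/(1+\varrho_*))$. Constants may depend on $\varrho_*$, $\kappa$ and the space-time window, but never on $\Gamma$ or $\gamma$.

**Lemma 3.1.** *Let $Z$ be admissible with deterministic initial state, and let $t\le T$ and $\lambda>0$.*

*a) We have $\mathbb Em^v_t\le Cm_0^v$ and*
$$
\mathbb E\int_0^T\mathbf 1_{\{m^v\le\lambda\}}d\Lambda^v\le C\lambda m_0^v,\qquad \mathbb P\Big(\sup_{s\le T}m^v_s\ge\lambda\text{ or }\Lambda^v_T\ge\lambda^2\Big)\le \frac{Cm_0^v}{\lambda}.
$$
*The same holds for $u$. In particular, $\mathbb P(\sigma_R\le T)\le C/R$ for normalized pairs.*

*b) $\mathbb E(m^u_tm^v_t)^{q/2}\le C(m^u_0m^v_0)^{q/2}$.*

*c) If $Z$ is balanced, then $\mathbb E(m_t^u+m_t^v)^q+\mathbb E\Lambda_T^{q/2}\le C(m_0^u+m_0^v)^q$.*

*Proof.* Since $|\psi''|\le\psi$, the processes $X=e^{-t/2}m^u$ and $Y=e^{-t/2}m^v$ are nonnegative supermartingales. In particular they are absorbed at zero.

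a) Apply Itô's formula to the increasing concave function $\lambda^2-(\lambda-y)_+^2$. This gives $\mathbb E\int\mathbf 1_{\{Y\le\lambda\}}d\langle Y\rangle\le2\lambda Y_0$, and $d\langle Y\rangle=e^{-t}d\Lambda^v$. The tail bound follows from the maximal inequality and Markov's inequality.

b) Let $\beta=q/2$. By (3.1),
$$
\frac{2\,d\langle X,Y\rangle}{XY}\le\varrho_*\Big(\frac{d\langle X\rangle}{X^2}+\frac{d\langle Y\rangle}{Y^2}\Big).
$$
So the drift of $(XY)^\beta$ is at most
$$
-\tfrac12\beta\big(1-\beta(1+\varrho_*)\big)(XY)^\beta\Big(\frac{d\langle X\rangle}{X^2}+\frac{d\langle Y\rangle}{Y^2}\Big)\le0 .
$$

c) For balanced pairs, the last expression is at most $-C^{-1}(X+Y)^{q-2}d(\langle X\rangle+\langle Y\rangle)$, because $q<2$. Hence $(X+Y)^q+C(XY)^\beta$ is a nonnegative local supermartingale for large $C$. This bounds the masses in $L^q$ at all stopping times up to $T$. Their drifts are bounded by their time integrals, so their martingale parts are also bounded in $L^q$. The Doob and Burkholder–Davis–Gundy inequalities give the bound on $\Lambda_T$. ∎

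**Corollary 3.2.** *Assume (H1) or (H3). Uniformly in $\gamma$, $t\ge0$, $x$ and $\delta\le1$,*
$$
\mathbb E|Z^\gamma_t(x)|^q\le C,\qquad \mathbb E(\Lambda_{t+\delta}-\Lambda_t)^{q/2}\le C\delta^{(q-1)/2}.
$$
*Consequently $\mathbb E|\langle Z^\gamma_{t+\delta}-Z^\gamma_t,\phi\rangle|^q\le C_\phi\delta^{(q-1)/2}$ for $\phi\in C_c^2$.*

*Proof.* Under (H3), compactness shows that (3.1) and balance hold with suitable $\varrho_*$, $\kappa$ and $\Gamma=\gamma/\kappa$. The proof of Lemma 3.1 does not use continuity at time zero.

For the first bound, apply the supermartingale from c) to $X_s=S_{t-s}u_s(x)$ and $Y_s=S_{t-s}v_s(x)$. For the second, let $r=\sqrt\delta$ and use
$$
\psi(x)^2\le C\sum_{j\in\mathbb Z}\psi(jr)^2\psi(x/r-j)^2 .
$$
By rescaling c) and using the first bound, the $j$th term contributes at most $C\psi(jr)^qr^q$ to the moment of order $q/2<1$. The sum is at most $Cr^{q-1}$. The last claim follows from Burkholder–Davis–Gundy. ∎

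### 3.2 Alternating moments

Let $W_n=\{x_1<\dots<x_n\}$ and $\operatorname{Van}(x)=\prod_{i<j}(x_j-x_i)$. On $W_n$, define the alternating product
$$
Z^{(n)}(x)=u(x_1)v(x_2)u(x_3)\cdots .
$$

Suppose that $g_s$ is $C^1$ on $\overline{W_n}$, vanishes on $\partial W_n$, and solves $(\partial_s+\frac12\Delta)g_s=-f_s$ weakly in $W_n$. Suppose also that $f$, $g$ and $\nabla g$ are bounded by a multiple of $\prod_i\psi(x_i)^2$. Then
$$
\langle Z^{(n)}_t,g_t\rangle+\int_0^t\langle Z^{(n)}_s,f_s\rangle ds=\langle Z_0^{(n)},g_0\rangle+\mathcal N_t+\frac12\int_0^t\!\!\int_{\partial W_n}Z_s^{(n)}\,\partial_\nu g_s\,dS\,ds,\tag{3.5}
$$
where $\mathcal N$ is a continuous local martingale and $\partial_\nu$ is the inward normal derivative.

To see this, extend $g$ by zero, mollify it in space, and apply Itô's product rule. The covariation terms integrate the kernel over the diagonals $\{x_i=x_j\}$. They disappear with the mollification, because the extended kernel is continuous and vanishes there. The kink at $\partial W_n$ produces the last term, since $Z$ is continuous. Thus the covariance does not enter the drift in (3.5).

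**Lemma 3.3.** *Let $n\ge2$ and $0<t_1<t_2$. Let $f\ge0$ be bounded and supported in $W_n\cap[-L,L]^n$. For normalized $\Gamma$-admissible pairs,*
$$
\mathbb E\int_{t_1}^{t_2}\mathbf 1_{\{t<\sigma_R\}}\langle Z_t^{(n)},f\rangle\,dt\le C\int f\operatorname{Van}+C\|f\|_\infty R^n/\Gamma .
$$
*For $n=2$, one may replace $\|f\|_\infty$ by $\int_0^\infty\sup_xf(x,x+a)\,da$. Without normalization, the bound holds with an extra factor $R^n$ in the first term.*

*Proof.* By [KM59], $\bar p_t(x,y)=\det[p_t(x_i-y_j)]$ is the Dirichlet heat kernel of $W_n$. Apply (3.5) to
$$
g_s(x)=\int_{s\vee t_1}^{t_2}\int\bar p_{t-s}(x,y)f(y)\,dy\,dt\ \ge0,\qquad f_s=f\,\mathbf 1_{[t_1,t_2]}(s).\tag{3.6}
$$
Stop at $\sigma_R\wedge t_2$, localize, and use Fatou's lemma. It remains to bound the initial term and the boundary term.

The quotient $\bar p_t(x,y)/\operatorname{Van}(y)$ is a determinant of divided differences of the functions $p_t(x_i-\cdot)$. It is therefore at most $C\prod_i\psi(x_i)$ for $t\in[t_1,t_2]$ and $y\in[-L,L]^n$. This bounds the initial term. Without normalization, either both initial masses are below $R$ or $\sigma_R=0$.

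Since $(t-s)^{-1/2}$ is integrable, $|\nabla g_s|\le C\|f\|_\infty\prod_i\psi(x_i)^2$. On each face of $W_n$, a $u$-coordinate coincides with a $v$-coordinate. By (3.4), the boundary term is at most $C\|f\|_\infty R^{n-2}\cdot R^2/\Gamma$.

For $n=2$, write $a=y_2-y_1$ and $\bar y=(y_1+y_2)/2$. The normal derivative of $\bar p_\theta(\cdot,y)$ at $(x,x)$ is a constant times $p_{\theta/2}(x-\bar y)\,a\theta^{-1}p_{2\theta}(a)$. Integrating the first factor over $|\bar y|\le L$ gives at most $C\psi(x)^2$. Moreover $\int_0^\infty a\theta^{-1}p_{2\theta}(a)\,d\theta=1$. This gives the refinement. ∎

The lemma also holds with the types interchanged.

**Corollary 3.4.** *For normalized $\Gamma$-admissible pairs and $r\le1$,*
$$
\mathbb E\int_{t_1}^{t_2}\!\!\int_{-L}^L\mathbf 1_{\{t<\sigma_R\}}Q_r\,dx\,dt\le C(r+R^2/\Gamma).
$$
*For all $\Gamma$-admissible pairs and $r\le1/16$, the same integral of $P_r$ is at most $CR^2(r+1/\Gamma)$.*

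*Proof.* Use the refined bound with $f=r^{-1}\mathbf 1_{\{0<y-x<2r\}}$ on $[-L-1,L+1]^2$, in both orders of the types. For $P_r$, use (3.2), and apply (3.3) to the terms with $2^jr>1$. ∎

### 3.3 Counting interfaces

For normalized pairs we write
$$
\widehat{\mathbb E}X=\mathbb E\int_1^2\mathbf 1_{\{t<\sigma_R\}}X(t)\,dt .
$$
The symbol $o(1)$ denotes a term which tends to zero as $\Gamma\to\infty$, with all other parameters fixed, uniformly over the normalized $\Gamma$-admissible pairs under consideration.

For $k\ge1$ and $r=r_k:=2^{-k}$, put
$$
G_k(t)=\frac1r\int_{-1}^1Q_r(t,x)^{1/2}dx,\qquad Q_k^*(t)=\sup_{|x|\le3}Q_r(t,x).
$$
One can think of $G_k$ as the sum of the heights of the interfaces seen at scale $r$. The next lemma says that this sum cannot be made up of many small contributions.

**Lemma 3.5.** *For every $\ell\in\{1,\frac12,\frac14,\dots\}$ there is a process $H\ge0$ such that*
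$$
G_k\le C\ell^{-1}(Q_k^*)^{1/2}+H,\qquad(\widehat{\mathbb E}H^4)^{1/4}\le C\ell^{1/2}+o(1),\qquad\widehat{\mathbb E}Q_k^*\le C+o(1).
$$
*The constant does not depend on $k$, $\ell$ or $R$.*

*Proof.* The last bound is Lemma 3.3 with $f=r^{-2}\mathbf 1_{\{0<y-x<2r\}}$ on $[-4,4]^2$, in both orders.

For $z\in[0,2r)$, divide $[z-r-2,z-r+2]$ into $2^{k+1}$ cells $J_j$ of length $2r$. Set
$$
\xi_j=r^{-2}\iint_{x<y,\ x,y\in J_j}u_t(x)v_t(y)\,dx\,dy\ \le Q_k^*,
$$
and define $\xi_j'$ with the types interchanged. At the centre of $J_j$ we have $Q_r=\xi_j+\xi_j'$. Hence $G_k$ is at most twice the average over $z$ of $\sum_j(\sqrt{\xi_j}+\sqrt{\xi'_j})$. By symmetry and Minkowski's inequality, it suffices to treat $\sum_j\sqrt{\xi_j}$ for fixed $z$.

Arrange the cells as the leaves of a binary tree of intervals. For a node $J$ with halves $J^\pm$, let $\Xi(J)=\sum_{J_j\subset J}\xi_j$. Run a knockout tournament among the $\xi_j$ inside each node of length $\ell$, with the larger value winning. If $\ell\le2r$, no matches are played. There are at most $4/\ell$ winners, and every other cell loses exactly once. The loser at $J$ has value at most $\Xi(J^-)\wedge\Xi(J^+)$. Therefore
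$$
\sum_j\sqrt{\xi_j}\le\frac4\ell(Q_k^*)^{1/2}+\sum_{2r<|J|\le\ell}\big(\Xi(J^-)\,\Xi(J^+)\big)^{1/4}.
$$

Now $\Xi(J^-)\Xi(J^+)=\langle Z_t^{(4)},f_J\rangle$. Here $f_J$ is $r^{-4}$ times the indicator that $x_1<x_2$ share a cell in $J^-$ and $x_3<x_4$ share a cell in $J^+$. We have
$$
\int f_J\operatorname{Van}\le Cr^{-4}\,(|J|/r)^2\,(r^3)^2\,|J|^4=C|J|^6 .
$$
By Lemma 3.3, the term for $J$ has $L^4$ norm at most $C|J|^{3/2}+o(1)$. There are $4/|J|$ nodes of each length, so the total is at most $C\ell^{1/2}+o(1)$. ∎

## 4 Intermittency of the branching noise

We first show that an interface must produce noise. We then deduce that interfaces are low at most times and scales. This gives a contraction, which we iterate down to the scale $1/\gamma$.

### 4.1 An interface produces noise

For $|z|\le2$, let
$$
U_s(z)=\int_{-2}^z(z-x)u_s(x)\,dx,\qquad V_s(z)=\int_z^2(y-z)v_s(y)\,dy .
$$

**Lemma 4.1.** *For every $a\in(0,1)$ there are $\eta>0$ and $\Gamma_1$ with the following property. Let $Z$ be normalized and $\Gamma_1$-admissible. Suppose that for some $z_0$,*
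$$
u_0([-1,z_0-a])\ge a\qquad\text{and}\qquad v_0([z_0+a,1])\ge a.\tag{4.1}
$$
*Then with probability at least $1/2$,*
$$
\mathcal H:=\int_0^1\!\!\int_{-2}^2\big(V^2c_{11}+U^2c_{22}\big)\,dz\,ds\ge\eta .
$$

*Proof.* Let $O_u=(-2,z_0+a/2)$ and $O_v=(z_0-a/2,2)$. For $\eta_0>0$, put
$$
\Theta_t=\int_0^t\Big(\int_{O_u}c_{11}\,dz+\int_{O_v}c_{22}\,dz\Big)ds,\qquad\zeta=1\wedge\inf\{t:\Theta_t\ge\eta_0\}.
$$
Suppose that $(\phi_s)_{s\le t}$ is a nonnegative solution of the backward heat equation on an interval $O\subset O_u$, with zero boundary values. Its extension by zero is a subsolution. So $\langle u_s,\phi_s\rangle$ is a local submartingale, with bracket at most $\|\phi\|_\infty^2\Theta_s$. By the maximal inequality,
$$
\mathbb P\Big(\inf_{s\le t\wedge\zeta}\langle u_s,\phi_s\rangle\le\tfrac12\langle u_0,\phi_0\rangle\Big)\le\frac{4\|\phi\|_\infty^2\eta_0}{\langle u_0,\phi_0\rangle^2}.\tag{4.2}
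$$
The same holds for $v$ and $O_v$. We use this twice. Below, $b_a$ denotes positive constants depending only on $a$.

First take $O=(-2,z_0-3a/4)$, and let $\phi$ be the solution given by its first Dirichlet eigenfunction. Outside an event of probability $C_a\eta_0$, we get $u_s(O)\ge b_a$ for all $s\le\zeta$. Thus $U_s\ge b_a$ on $O_v$. In the same way, $V_s\ge b_a$ on $O_u$. Hence
$$
\mathbb P(\mathcal H\ge b_a\Theta_\zeta)\ge1-C_a\eta_0.\tag{4.3}
$$

Next let $t\in[\frac12,1]$, $|x-z_0|\le a/4$ and $r\le a/8$. Take $O=O_u$, and let $\phi_t$ be a smooth probability density on $[x-r,x+r]$ bounded by $1/r$. Positivity of the Dirichlet heat kernel gives $\langle u_0,\phi_0\rangle\ge b_a$, uniformly in $r$. Applying (4.2) to both types gives
$$
\mathbb P\big(\Theta_1<\eta_0,\ Q_r(t,x)<b_a\big)\le C_a\eta_0/r^2 .
$$
Average over $(t,x)$, and use Corollary 3.4 to bound the probability that $Q_r\ge b_a$. We obtain
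$$
\mathbb P(\Theta_1<\eta_0)\le C/R+C_a\big(r+R^2/\Gamma_1+\eta_0/r^2\big).
$$
Choose $R$, $r$, $\eta_0$ and $\Gamma_1$ in this order, so that this bound and the error in (4.3) are each at most $1/4$. The claim follows with $\eta=b_a\eta_0$. ∎

### 4.2 Interfaces are typically low

Let $\pi_k(\varepsilon)=\int_1^2\mathbb P(Q_k^*(t)>\varepsilon)\,dt$.

**Proposition 4.2.** *For every $\varepsilon\in(0,1)$,*
$$
\lim_{n\to\infty}\ \limsup_{\Gamma\to\infty}\ \sup\ \frac1n\sum_{k=1}^n\pi_k(\varepsilon)=0,
$$
*where the supremum is over normalized elliptic $\Gamma$-admissible pairs.*

*Proof.* Let $E_k(t)$ be the event that, for some $|x_0|\le3$, we have $P_{r_k}(t,x_0)\ge a$ and the zoom at $(t,x_0,r_k)$ satisfies (4.1). Define $E_k'(t)$ with the types interchanged.

*Step 1: reduction to these events.* Let $1/b$ be an integer, and put $a=\varepsilon b^3/16$ and $r=r_k$. Suppose that $Q_r(t,x_0)>\varepsilon$ for some $|x_0|\le3$, and that
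$$
\sup_{|x|\le3}P_r(t,x)\le\frac1b,\qquad r^{-2}\iint_{[-4,4]^2}\mathbf 1_{\{|x-y|<4br\}}u_t(x)v_t(y)\,dx\,dy\le\frac\varepsilon2.\tag{4.4}
$$
Cut $[x_0-r,x_0+r]$ into pieces of length $br$. Two pieces $I_1,I_2$, at distance at least $2br$, must satisfy $u_t(I_1)v_t(I_2)\ge\varepsilon b^2r^2/8$. In the zoom, their masses are at most $\cosh1<2$, and the product of these masses is at least $\varepsilon b^3/8$. So each mass is at least $a$. Also $P_r(t,x_0)\ge\psi(1)^2\varepsilon\ge a$. Thus $E_k(t)$ or $E_k'(t)$ occurs.

The supremum in (4.4) is at most $Cr^{-1}\int_{-4}^4P_r\,dx$. By Lemma 3.3, the second expression in (4.4) has $\widehat{\mathbb E}$-mean at most $Cb^2+o(1)$. With Corollary 3.4 we conclude that, for $k\ge4$,
$$
\pi_k(\varepsilon)\le\int_1^2\big[\mathbb P(E_k(t))+\mathbb P(E_k'(t))\big]dt+C\Big(\frac1R+bR^2+\frac{b^2}\varepsilon\Big)+o(1).\tag{4.5}
$$

*Step 2: a martingale across scales.* For $x<y$, let
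$$
K_\theta(x,y)=\theta^{-3/2}(y-x)\,e^{-(y-x)^2/(4\theta)}\,p_{1+\theta/2}\Big(\frac{x+y}2\Big).
$$
This kernel solves $\partial_\theta K=\frac12\Delta K$ and vanishes on the diagonal. Fix $T\in[1,3]$ and set
$$
N_s^T=\langle Z_s^{(2)},K_{T-s}\rangle,\qquad s\le T-r_n^2 .\tag{4.6}
$$
By (3.5), $N^T$ is the sum of $N_0^T\le C$, a local martingale $\mathcal N^T$, and a boundary term. Up to $\sigma_R$, the boundary term is at most $Cr_n^{-3}R^2/\Gamma$. Since $N^T\ge0$, for large $\Gamma$ we have $\mathcal N^T\ge-C$ up to $\sigma_R$. The argument of Lemma 3.1 a) gives
$$
\mathbb P\big(\langle\mathcal N^T\rangle_{T-r_n^2}>R^2\big)\le C/R.\tag{4.7}
$$

The integrands of $\mathcal N^T$ against $M^u$ and $M^v$ are
$$
\mathcal V_s(z)=\int_z^\infty K_{T-s}(z,y)v_s(y)\,dy,\qquad\mathcal U_s(z)=\int_{-\infty}^zK_{T-s}(x,z)u_s(x)\,dx .
$$
By ellipticity,
$$
d\langle\mathcal N^T\rangle_s\ge(1-\varrho_*)\int\big(\mathcal V^2c_{11}+\mathcal U^2c_{22}\big)\,dz\,ds .
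$$

*Step 3: each event contributes to the bracket.* Let $s_k=T-2r_k^2$. The intervals $[s_k,s_k+r_k^2]$ are disjoint. For $s$ in the $k$th interval, and $x<y$ within distance $2r_k$ of $x_0$, we have $K_{T-s}(x,y)\ge C^{-1}r_k^{-3}(y-x)$.

After a change of variables, the increment of $\langle\mathcal N^T\rangle$ over this interval is therefore at least $C^{-1}P_{r_k}(s_k,x_0)^2\,\mathcal H$. Here $\mathcal H$ belongs to the zoom at $(s_k,x_0,r_k)$. Suppose that $r_n\Gamma\ge\Gamma_1$. By Lemma 4.1, on $E_k(s_k)$ the increment is at least some $\eta_1=\eta_1(a)>0$, with conditional probability at least $1/2$ given $\mathcal F_{s_k}$.

Outside the event in (4.7), at most $R^2/\eta_1$ increments can be this large. Hence
$$
\frac1n\sum_{k=1}^n\mathbb P\big(E_k(T-2r_k^2)\big)\le\frac{2R^2}{n\eta_1}+\frac CR .
$$
The same bound holds for $E_k'$. Integrate over $T\in[1,3]$ and insert the result into (4.5). Finally let $\Gamma\to\infty$, $n\to\infty$, $b\to0$ and $R\to\infty$, in this order. ∎

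### 4.3 A contraction between scales

**Proposition 4.3.** *There are $n\ge6$ and $\Gamma_0$, depending only on $\varrho_*$, such that every normalized elliptic $\Gamma_0$-admissible pair satisfies*
$$
\frac1n\sum_{k=4}^n2^k\,\mathbb E\int_1^2\!\!\int_{-1}^1P_{r_k}^{1/2}\,dx\,dt\le\frac12 .
$$

*Proof.* Let $d_k=\mathbb E\int_1^2G_k\,dt$. On $\{t\ge\sigma_R\}$ we use $G_k\le C4^k(m^um^v)^{1/2}$, Hölder's inequality and Lemma 3.1 a), b). On $\{t<\sigma_R\}$ we use Lemma 3.5 and Cauchy–Schwarz. This gives
$$
d_k\le C\ell^{-1}\big(\varepsilon^{1/2}+\pi_k(\varepsilon)^{1/2}\big)+C\ell^{1/2}+C4^kR^{1/q-1}+o(1).
$$
Choose $\ell$, $\varepsilon$, $n$, $R$ and $\Gamma_0$ in this order. By Jensen's inequality and Proposition 4.2, we can make $n^{-1}\sum_{k=1}^nd_k$ as small as we wish, with $n$ as large as we wish.

By (3.2) and (3.3), the $k$th summand in the statement is at most
$$
C\sum_{j<k}2^je^{-2^j/6}d_{k-j}+C\sum_{j\ge k}2^je^{-2^j/6+2^j/16}.
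$$
The left side of the statement is thus at most $Cn^{-1}\big(1+\sum_{k=1}^nd_k\big)$. ∎

### 4.4 Proof of Theorem 2.3

We need one more estimate, at the smallest scale.

**Lemma 4.4.** *Assume (H1), $\gamma r\le\kappa\Gamma_0$ and $K\ge1$. Then for $t>0$,*
$$
\mathbb E\Big[\int_t^{t+r^2}\!\!\int_{x-r}^{x+r}\gamma uv\,\mathbf 1_{\{u\wedge v\le K\}}\,dy\,ds\ \Big|\ \mathcal F_t\Big]\le CKr^2\big(P_r^{1/2}+P_r^{2/3}\big)(t,x).
$$

*Proof.* By conditioning and rescaling, we may take $(t,x,r)=(0,0,1)$ and $\gamma\le\kappa\Gamma_0$. Put $a=m_0^u$ and $b=m_0^v$, so that $P_1(0,0)=ab$. By symmetry, it suffices to bound the part $X$ of the integral where $v\le K$. On any time interval, $X$ grows by at most $CK\int m^u\,ds$. It also grows by at most $C$ times the increment of $\Lambda^v$.

The first bound gives $\mathbb EX\le CKa$. This suffices if $a\le b$ or $a\le b^2$.

Otherwise, let $\zeta=1\wedge\inf\{s:\Lambda_s^v\ge a\}$. The tail bound in Lemma 3.1 a) gives $\mathbb P(\zeta<1)\le Cb/\sqrt a$ and, after integration, $\mathbb E\Lambda^v_\zeta\le Cb\sqrt a$. By balance, the martingale part of $e^{-s/2}m_s^u$ has second moment at most $Cb\sqrt a$ at time $\zeta$. By Cauchy–Schwarz,
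$$
\mathbb E[m_\zeta^u;\ \zeta<1]\le C(b\sqrt a+b).
$$
Use the second bound on $X$ before $\zeta$ and the first one after $\zeta$. We get $\mathbb EX\le CK(b\sqrt a+b)$. Since $a>b\vee b^2$, we have $b\sqrt a\le(ab)^{2/3}$ and $b\le(ab)^{1/2}$. ∎

*Proof of Theorem 2.3.* For a rectangle $B\subset(0,\infty)\times\mathbb R$, let
$$
I(r,B)=\frac1r\,\mathbb E\iint_BP_r^{1/2}\,dx\,dt .
$$
Obtain $B'$ from $B$ by removing an initial time strip of length $2r^2$ and two side strips of width $r$.

Suppose that $\gamma r\ge\kappa\Gamma_0$. Apply Proposition 4.3 to the zoom at $(t,x,r)$, and integrate over $(t,x)\in B$. Each point of $B'$ lies in $[t+r^2,t+2r^2]\times[x-r,x+r]$ for a set of $(t,x)\in B$ of area $2r^3$. Therefore
$$
\frac2n\sum_{k=4}^nI(2^{-k}r,B')\le\frac12I(r,B).
$$
As $n\ge6$, some $k\in\{4,\dots,n\}$ satisfies $I(2^{-k}r,B')\le\frac12I(r,B)$.

Fix $\delta>0$. Start from the rectangle $[\delta,T]\times[-L-2,L+2]$ and a small scale which does not depend on $\gamma$. At that scale $I$ is bounded uniformly in $\gamma$, by first moments. Iterate until the scale first drops below $\kappa\Gamma_0/\gamma$. This takes at least $n^{-1}\log_2\gamma-C$ steps, and the removed strips decrease geometrically. We arrive at a scale $r$ with
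$$
2^{-n}\kappa\Gamma_0\le\gamma r<\kappa\Gamma_0,\qquad I(r,B)\le C\gamma^{-1/n},\qquad B=[2\delta,T]\times[-L-1,L+1].
$$

Let $\sigma_R$ now refer to the solution observed from time $\delta$, so that $\mathbb P(\sigma_R\le T)\le C/R$. Corollary 3.4 gives $r^{-1}\mathbb E\iint_B\mathbf 1_{\{t<\sigma_R\}}P_r\le CR^2$. By Hölder's inequality,
$$
\frac1r\,\mathbb E\iint_B\mathbf 1_{\{t<\sigma_R\}}P_r^{2/3}\le CR^{2/3}\gamma^{-2/(3n)} .
$$
Multiply the bound of Lemma 4.4 by $\mathbf 1_{\{t<\sigma_R\}}$, integrate over $B$, and divide by $2r^3$. For $R\ge1$, this yields
$$
\mathbb E\Big[\int_{3\delta}^T\!\int_{-L}^L\gamma uv\,\mathbf 1_{\{u\wedge v\le K\}}\,dx\,dt;\ \sigma_R>T\Big]\le CKR^{2/3}\gamma^{-2/(3n)} .
$$
Take $K=\gamma^\alpha$ with $\alpha=1/(2n)$. Let $\gamma\to\infty$ and then $R\to\infty$. By Corollary 3.2, the contribution of $[0,3\delta]$ tends to zero in probability as $\delta\to0$, uniformly in $\gamma$. ∎

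## 5 Identification of the limit

### 5.1 An asymptotic self-duality

Assume (H1) and (H2). For $z=(u,v)$ and $\tilde z=(\tilde u,\tilde v)$, the self-duality function of [My98, EF04] is
$$
F(z,\tilde z)=\exp\Big(-\sqrt{1-\varrho}\,\langle u+v,\tilde u+\tilde v\rangle+i\sqrt{1+\varrho}\,\langle u-v,\tilde u-\tilde v\rangle\Big).
$$
We have $|F|\le1$. The exponent equals $\int z^{\mathsf T}\mathsf B\tilde z\,dx$ for a symmetric complex matrix $\mathsf B$, and direct computation gives
$$
(\mathsf B\tilde z)^{\mathsf T}\Sigma_\varrho(\mathsf B\tilde z)=8(1-\varrho^2)\,\tilde u\tilde v.\tag{5.1}
$$

Let $f$ be a pair of nonnegative functions in $C_c^\infty$. The functions $F(\cdot,f)$ determine complex measures on $\mathcal M$. Indeed, by analytic continuation they determine the joint Laplace–Fourier transform of $(u+v,u-v)$.

Let $\tilde Z$ be an independent solution of $\mathrm{cSBM}(\varrho,\tilde\gamma)$ started from $f$. It exists and has rapidly decreasing densities [EF04, Thm. 4]. Since $\tilde u\tilde v\le|\tilde Z|^2$, the usual Gronwall estimate gives, for fixed $\tilde\gamma$,
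$$
\sup_{t\le T,\,x}e^{\lambda|x|}\,\mathbb E|\tilde Z_t(x)|^j<\infty\qquad\text{for all }\lambda,T>0,\ j\ge1.\tag{5.2}
$$
Write $\tilde Z^y$ and $f^y$ for the translates by $y$. For $\tau_0>0$ and $\varepsilon\le1$, set
$$
\Psi_{\varepsilon,\tilde\gamma}(z)=\varepsilon^{-2}\int_{\tau_0}^{\tau_0+\varepsilon}\!\!\int_0^\varepsilon\mathbb EF(z,\tilde Z^y_\tau)\,dy\,d\tau .
$$
This is a bounded continuous function on $\mathcal M$. It depends on $A$ only through $\varrho$.

**Proposition 5.1.** *For every $t_0\ge0$,*
$$
\lim_{\varepsilon\to0}\ \limsup_{\tilde\gamma\to\infty}\ \limsup_{\gamma\to\infty}\ \mathbb E\Big|\,\mathbb E\big[F(Z^\gamma_{t_0+\tau_0},f)\,\big|\,\mathcal F_{t_0}\big]-\Psi_{\varepsilon,\tilde\gamma}(Z^\gamma_{t_0})\Big|=0 .
$$

*Proof.* Shift time so that $t_0=0$, drop the index $\gamma$, and put $T=\tau_0+1$. Let $Y$ be a complex $\mathcal F_0$-measurable variable with $|Y|\le1$. All estimates below are uniform in $Y$.

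*Step 1: switching off the noise.* Let $\sigma$ and $\tilde\sigma$ be the first times at which
$$
\gamma\int_0^t\!\!\int\psi^2uv\,dx\,ds\qquad\text{and}\qquad\tilde\gamma\int_0^t\!\!\int\psi^{-2}\tilde u\tilde v\,dx\,ds
$$
reach $R^2$, respectively. Lemma 3.1 a) also holds for $\tilde Z$ with the weight $\cosh$, by the same proof. Thus $\mathbb P(\sigma\le T)+\mathbb P(\tilde\sigma\le T)\le C/R$, uniformly in both rates.

After these times we continue by the heat flow:
$$
X_s=S_{s-s\wedge\sigma}Z_{s\wedge\sigma},\qquad\tilde X_t=S_{t-t\wedge\tilde\sigma}\tilde Z^y_{t\wedge\tilde\sigma}.
$$
These fields are conditional expectations of $Z_s$ and $\tilde Z_t^y$, so they obey the same moment bounds.

*Step 2: the duality identity.* Let $c$ and $\tilde c$ be the covariances of $Z$ and $\tilde Z^y$, and put
$$
\mathcal Q(c,z)=\tfrac12\int(\mathsf Bz)^{\mathsf T}c\,(\mathsf Bz)\,dx .
$$
By Itô's formula and the moment bounds, $\Phi(s,t)=\mathbb E[YF(X_s,S_\eta\tilde X_t)]$ is absolutely continuous in each variable, with locally bounded partial derivatives. By [EK86, Lemma 4.4.10], for almost every $\tau$,
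$$
\Phi(\tau,0)-\Phi(0,\tau)=\int_0^\tau(\partial_1\Phi-\partial_2\Phi)(s,\tau-s)\,ds .
$$
The Laplacian terms cancel, since $\mathsf B$ and $\Delta S_\eta$ are symmetric. Let $\eta\to0$ along a sequence, using continuity of the densities and the moment bounds. We obtain
$$
\begin{aligned}
&\mathbb E[YF(X_\tau,f^y)]-\mathbb E[YF(Z_0,\tilde X_\tau)]\\
&\quad=\int_0^\tau\mathbb E\Big[YF(X_s,\tilde X_{\tau-s})\Big(\mathbf 1_{\{s<\sigma\}}\mathcal Q(c_s,\tilde X_{\tau-s})-\mathbf 1_{\{\tau-s<\tilde\sigma\}}\mathcal Q(\tilde c_{\tau-s},X_s)\Big)\Big]ds.
\end{aligned}\tag{5.3}
$$

*Step 3: one noise is off.* Consider the part of the first term where $\tau-s\ge\tilde\sigma$, and condition on $\tilde Z$. On $[0,\tau-\tilde\sigma]$, the function $s\mapsto\tilde X_{\tau-s}$ is then a deterministic solution of the backward heat equation. By Itô's formula, the integral over this interval is the increment of $\mathbb E[YF(X_s,\tilde X_{\tau-s})\mid\tilde Z]$. Its modulus is therefore at most $2$.

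So this part contributes at most $2\mathbb P(\tilde\sigma\le T)$. In the same way, the part of the second term where $s\ge\sigma$ contributes at most $2\mathbb P(\sigma\le T)$.

*Step 4: both noises are on.* Write $A=\frac12(\operatorname{tr}A)\Sigma_\varrho+A^\circ$. By (5.1), the rest of (5.3) is bounded by
$$
C\,\mathbb E\int_0^\tau\!\!\int\mathbf 1_{\{s<\sigma,\ \tau-s<\tilde\sigma\}}\,u_sv_s\Big((\gamma+\tilde\gamma)\,\tilde u^y_{\tau-s}\tilde v^y_{\tau-s}+\gamma|A^\circ(Z_s)|\,|\tilde Z^y_{\tau-s}|^2\Big)dx\,ds .
$$
Average over $(\tau,y)$. In the first summand, use $1\le e^2\psi(x)^2\psi(x-y)^{-2}$. The fourfold integral is then bounded by the product of the two integrals from Step 1. This summand therefore contributes at most
$$
C\varepsilon^{-2}(\gamma+\tilde\gamma)\,\frac{R^2}\gamma\,\frac{R^2}{\tilde\gamma}.
$$

By independence and (5.2), the second summand contributes at most
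$$
C_{\tilde\gamma}\,\mathbb E\int_0^{\sigma\wedge T}\!\!\int\psi^4\,\gamma uv\,|A^\circ(Z)|\,dx\,ds .
$$
We claim that this tends to zero as $\gamma\to\infty$. Split the last expectation into three parts.

- The region $|x|>L$ contributes at most $C\psi(L)^2R^2$.
- The region $u\wedge v>\gamma^\alpha$ contributes at most $R^2\sup_{u\wedge v>\gamma^\alpha}|A^\circ|$, which tends to zero by (H2).
- The remaining integral is bounded by $CR^2$ and tends to zero in probability by Theorem 2.3.

Letting $L\to\infty$ proves the claim.

*Step 5: conclusion.* Replacing $X$ by $Z$ and $\tilde X$ by $\tilde Z^y$ on the left of (5.3) costs at most $C/R$. Let $\gamma\to\infty$, then $\tilde\gamma\to\infty$, then $R\to\infty$. We find that the average of $\mathbb E[YF(Z_\tau,f^y)]$ over $(\tau,y)$ differs from $\mathbb E[Y\Psi_{\varepsilon,\tilde\gamma}(Z_0)]$ by a vanishing amount. By Corollary 3.2, this average tends to $\mathbb E[YF(Z_{\tau_0},f)]$ as $\varepsilon\to0$, uniformly in $\gamma$. Taking the supremum over $Y$ gives the assertion. ∎

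### 5.2 Proof of Theorem 2.1

The mean densities are uniformly bounded, so the laws of $Z_t^\gamma$ are tight in $\mathcal M$. Let $0=t_0<\dots<t_m$. We show by induction on $m$ that $(Z^\gamma_{t_0},\dots,Z^\gamma_{t_m})$ converges in law, and that the limit depends only on $\varrho$ and $Z_0$. For $m=0$ this is our standing assumption.

Let $Y$ be a bounded continuous function of $(Z^\gamma_{t_0},\dots,Z^\gamma_{t_{m-1}})$, and take $\tau_0=t_m-t_{m-1}$. By the induction hypothesis, $\mathbb E[Y\Psi_{\varepsilon,\tilde\gamma}(Z^\gamma_{t_{m-1}})]$ has a limit which is the same for all systems with the given $\varrho$ and $Z_0$. By Proposition 5.1, the same is true of $\mathbb E[YF(Z^\gamma_{t_m},f)]$. These expectations determine the joint law, which completes the induction.

Proposition 5.1 also shows that, in the limit, $\mathbb E[F(Z_{t_m},f)\mid Z_{t_0},\dots,Z_{t_{m-1}}]$ is an $L^1$ limit of functions of $Z_{t_{m-1}}$. This is the Markov property.

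For $r\le1$, the heights $h_r$ are continuous functions on $\mathcal M$. By Corollary 3.2 and Fatou's lemma, their $q$th moments in the limit are bounded uniformly in $r$ and $x$. Hence $Z_t$ has densities in $L^q_{\mathrm{loc}}$. Finally, Corollary 3.4 gives
$$
\mathbb E\iint_B(P_r\wedge1)\,dx\,dt\le C(R^2r+1/R)
$$
in the limit, for every compact $B\subset(0,\infty)\times\mathbb R$. As $r\to0$, we have $P_r\to\pi^2uv$ almost everywhere. Letting $r\to0$ and then $R\to\infty$ shows that the types are separated. ∎

## 6 Bounded densities

Assume (H3). The results of Section 3 still apply, as they do not use ellipticity. The process (4.6) now has a bounded second moment. So the elliptic part of the noise, which contributes to its bracket at every scale, must vanish.

### 6.1 The elliptic part of the noise disappears

Let $\mu=\gamma uv\,dx\,dt$, and let $\mu_\eta$ be its restriction to $\{A(Z)\ge\eta I\}$.

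**Lemma 6.1.** *Let $\eta>0$ and $B=[t_1,t_2]\times[-L,L]$ with $t_1>0$. Then $\mathbb E\mu_\eta(B)\to0$ as $\gamma\to\infty$.*

*Proof.* *Step 1: a second moment bound.* For every compact interval $J\subset(0,\infty)$ and all sufficiently small $r=r_k$,
$$
\limsup_{\gamma\to\infty}\ \sup_{x_0}\ \mathbb E\int_J\Big(\frac1r\int_{x_0}^{x_0+1}P_r^{1/2}\,dx\Big)^2dt\le C_J.\tag{6.1}
$$
To see this, cover $J\times[x_0,x_0+1]$ by finitely many images of $[1,2]\times[-1,1]$ under zooms at a fixed dyadic scale. Apply Lemma 3.5 with $\ell=1$ to each zoom. Undoing the normalization costs a bounded factor, since $u,v\le1$. For the same reason, the event $\{\sigma_R\le2\}$ contributes at most $Cr^{-2}/R$, and we may let $R\to\infty$. This proves (6.1) with $Q_r$ in place of $P_r$. Now use (3.2), Minkowski's inequality, and the bound $Q_\ell\le4$ at the larger scales.

*Step 2: low interfaces.* The masses are bounded, so Lemma 3.1 a) and balance give
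$$
\mathbb E\int_0^1\mathbf 1_{\{m^v\le e\delta\}}\,d\Lambda^v\le C\min(\delta m_0^v,\ m_0^u)\le C(\delta\,m_0^um_0^v)^{1/2}.
$$
Rescale this to the box $[t,t+r^2]\times[x-r,x+r]$, conditionally on $\mathcal F_t$, and integrate over $(t,x)$. With (6.1) we obtain
$$
\limsup_{\gamma\to\infty}\mathbb E\mu\big(B\cap\{h^v_{r_k}\le\delta\}\big)\le C\sqrt\delta\qquad\text{for all }k\ge k_0,\tag{6.2}
$$
where $k_0$ and $C$ depend on $B$ but not on $k$ or $\delta$.

*Step 3: high interfaces.* For $T\in[t_1,t_2+1]$, consider $N^T$ from (4.6) on the time interval $[t_1/2,T-r_n^2]$. Its initial value is bounded. Its boundary term is at most $Cr_n^{-3}\Lambda_T/\gamma$. This tends to zero in $L^2$, because bounded masses imply $\mathbb E\Lambda_T^2\le C$.

For $r=r_n$ we have $K_{r^2}(x,y)\le Cr^{-2}e^{-(y-x)/r}\psi(\frac{x+y}2)$. Therefore
$$
N^T_{T-r^2}\le\frac Cr\int\psi(x)P_r(T-r^2,x)\,dx\le\frac Cr\int\psi(x)P_r(T-r^2,x)^{1/2}dx .
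$$
For fixed $\gamma$ the local martingale $\mathcal N^T$ is bounded. So (6.1) and Minkowski's inequality give
$$
\limsup_{\gamma\to\infty}\int_{t_1}^{t_2+1}\mathbb E\langle\mathcal N^T\rangle_{T-r_n^2}\,dT\le C,\tag{6.3}
$$
with $C$ independent of $n$. The same holds for the martingale $\bar{\mathcal N}^T$ with the types interchanged.

Now let $(s,z)\in B$ with $T-s\in[r_k^2,2r_k^2]$ and $h^v_{r_k}(s,z)>\delta$. Since $v\le1$, the measure $v_s$ gives mass at least $\delta r_k/2$ to the set $\{y:\delta r_k/8\le|y-z|\le C_\delta r_k\}$. The integrands of $\mathcal N^T$ and $\bar{\mathcal N}^T$ against $M^u$ at $(s,z)$ therefore have sum at least $C_\delta^{-1}r_k^{-1}$.

On $\{A\ge\eta I\}$ we have $c\ge\eta\gamma uv\,I$. For each $s$, the condition on $T$ describes an interval of length $r_k^2$, and these intervals are disjoint for different $k$. Thus (6.3) implies
$$
\limsup_{\gamma\to\infty}\sum_{k=k_0}^n\mathbb E\mu_\eta\big(B\cap\{h^v_{r_k}>\delta\}\big)\le C_{\delta,\eta}.
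$$
Together with (6.2), this gives
$$
\limsup_{\gamma\to\infty}\mathbb E\mu_\eta(B)\le C\sqrt\delta+\frac{C_{\delta,\eta}}{n-k_0}.
$$
Let $n\to\infty$ and then $\delta\to0$. ∎

### 6.2 Proof of Theorem 2.5

Let $\mathbf e=(1,1)^{\mathsf T}$ and $\varepsilon>0$. By (H3), $A$ is positive definite on the compact set $\{\mathbf e^{\mathsf T}A\mathbf e\ge\varepsilon\}$. So $A\ge\eta I$ there, for some $\eta>0$. The covariance measure of the noise of $u+v$ is consequently at most $\varepsilon\mu+C\mu_\eta$.

Lemma 6.1 controls $\mu_\eta$ on compact sets away from time zero. Corollary 3.2 controls $\mu$, including small times and large $|x|$. By the mild form of the equation,
$$
u^\gamma_t+v^\gamma_t\longrightarrow w_t=S_t(u_0+v_0)\qquad\text{in probability}.
$$

We now argue by induction on the number of times, as in Section 5.2. Let $Y$ be a bounded continuous function of the states at the times up to $s$, and let $s+\tau$ be the next time. Apply (3.5) from time $s$, with the kernel (3.6) for the interval $[\tau,\tau+\varepsilon]$. If $s=0$, start at a small positive time and pass to the limit. The densities are bounded, so the local martingale is a martingale, and the boundary term has mean $O(1/\gamma)$. Hence
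$$
\mathbb E\Big[Y\int_\tau^{\tau+\varepsilon}\langle Z^{(n)}_{s+t},f\rangle\,dt\Big]=\mathbb E\big[Y\langle Z_s^{(n)},g_0\rangle\big]+O(1/\gamma).
$$
For $n=1$ this holds without an error term.

Both functionals are continuous on the compact set of $\mathbb T$-valued states. Divide by $\varepsilon$, and let $\gamma\to\infty$ and then $\varepsilon\to0$, using Corollary 3.2. It follows that in every subsequential limit, $\mathbb E[Y\langle Z^{(n)}_{s+\tau},f\rangle]$ is determined by the limiting law at the earlier times. The formula which determines it does not involve $A$.

In the limit $v=w-u$. So $Z^{(n)}(x)$ equals $\pm u(x_1)\cdots u(x_n)$ plus terms of lower degree in $u$ with deterministic coefficients. By induction on $n$ and symmetry, all the moments $\mathbb E[Y\langle u_{s+\tau}^{\otimes n},f\rangle]$ are determined. Since $u$ is bounded, they determine the joint law.

The finite-dimensional distributions therefore converge, and the limit is the same for all $A$ satisfying (H3). For $A\equiv\Sigma_{-1}$, the limit is $\mathrm{cSBM}(-1,\infty)$ by [HOV15, Thm. 2.8]. ∎
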